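\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{Defi}[prop]{Definition}
\newtheorem{Rem}[prop]{Remark}
\newenvironment{defi}{\begin{Defi} \rm}{\end{Defi}}
\newenvironment{rem}{\begin{Rem} \rm}{\end{Rem}}

\newcommand{\proj}{{\mathbb P}}
\newcommand{\fq}{{\mathbb F}_q}
\newcommand{\fqtwo}{{\mathbb F}_{q^2}}
\newcommand{\fqm}{{\mathbb F}_{q^m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{An elementary computation of the extended coset leader weight enumerator of the twisted cubic code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blokhuis, Pellikaan and Sz\H{o}nyi determined the extended coset leader weight enumerator of the Reed-Solomon code with parameters $[q+1,q-3,5]_q$ for $q\geq 23$.
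A short proof of their theorem is given, for the same $q$ and in every characteristic.
The task is to count the lines that lie in no plane through three rational points of the twisted cubic.
In the main case Wilson's theorem attaches to such a line a polynomial of degree at most $16$ with at least $q-4$ zeros.
The vanishing of this polynomial determines the line within a suitable plane, and a double count gives the result.
Neither the Hasse-Weil bound nor a classification of orbits is used.
\end{abstract}

\section{Introduction}
The $q+1$ rational points of the twisted cubic in $\proj^3$ are the columns of a parity check matrix of a $[q+1,q-3,5]_q$ code.
Its extended coset leader weight enumerator counts the cosets of each weight over all finite extensions of $\fq$.
Blokhuis, Pellikaan and Sz\H{o}nyi \cite{bps} computed it for $q\geq 23$ by deciding which lines lie in a $3$-plane, that is, in a plane through three rational points of the curve.
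They refine the partition of the lines in \cite[Chap.~21]{hirschfeld} and treat the special orbits one at a time.
For the remaining lines they prove that an associated double point scheme is a nonsingular curve of genus one, and apply the Hasse-Weil bound.

Much more is now known about these incidences.
The special orbits are also treated in \cite{dmp,gl}.
The remaining lines are treated in \cite{cp} for characteristic $2$, in \cite{kp3} for characteristic $3$, and in \cite{kpp,kp} otherwise.
In \cite{kp} the number of $3$-planes through such a line is expressed in the number of points of an elliptic curve, so a bound on the latter is still needed to see that a $3$-plane exists.
A related question is which rational functions of degree three permute the projective line.
It was answered in \cite{fm}, with shorter proofs in \cite{hou,dz}.
Hou's proof \cite{hou} is elementary, and we use his normal form.
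However, a line in no $3$-plane only gives a function that takes no value three times.
The difficulty is to show that such a function takes no value twice.

Our approach is to multiply all the differences $\varphi(v)-\varphi(u)$ of the function $\varphi$, for a fixed $v$.
The resulting identity, Lemma \ref{l-product}, shows at once that $\varphi$ is a permutation and which permutation it is.
The use of Wilson's theorem here is modelled on Segre's lemma of tangents \cite{segre}.
Comparing $\prod_u(Z-\varphi(u))$ with $Z^q-Z$ is familiar from work on value sets of polynomials, see \cite{turnwald}.
The reduction to a count of lines and the passage from lines to rational functions are taken from \cite{bps}.
Their proofs are included, so that only basic facts on finite fields are assumed.

\section{The coset leader weight enumerator}

Let $q\geq 4$ be a power of the prime $p$, and define $\eps\in\{-1,0,1\}$ by $q\equiv\eps \pmod 3$.
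Let $\C_3(q)$ consist of the points $P(t)=(1:t:t^2:t^3)$ for $t\in\fq$ and $P(\infty)=(0:0:0:1)$.
Any four of them are independent.
A subspace of $\proj^3$ is \emph{rational} if it is defined over $\fq$.
Two points of $\C_3(q)$ span a \emph{real chord}, and three span a \emph{$3$-plane}.

\subsection{Planes versus cubics}

\begin{defi}
A \emph{cubic} is a nonzero polynomial $c\in\fq[X]$ of degree at most $3$.
We count $\infty$ as a rational root of $c$ of multiplicity $3-\deg c$.
A cubic is \emph{split} if it has three distinct rational roots.
It is \emph{mixed} if it has one rational root and two conjugate roots in $\fqtwo\setminus\fq$.
A \emph{pencil} is a two-dimensional space spanned by cubics, and its \emph{base points} are their common roots, counted with multiplicity.
\end{defi}

The rational plane $[c_0:c_1:c_2:c_3]$ contains $P(t)$ if and only if $t$ is a root of $\sum c_iX^i$.
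So rational planes correspond to cubics, $3$-planes to split cubics, and rational lines to pencils.
Here and in all counts, cubics are taken up to a scalar.
The linear bijection $c(X)\mapsto X^3c(t+1/X)$, with $t\in\fq$, acts on the roots by $x\mapsto 1/(x-t)$.
Hence we may always move one chosen rational root to $\infty$.

The following fact is well known.

\begin{lemma}\label{l-points}
Every rational point lies in a $3$-plane.
\end{lemma}

\begin{proof}
The planes through the point give a three-dimensional space $U$ of polynomials.
For $s\in\fq\cup\{\infty\}$ the cubics having $s$ as a multiple root form a pencil.
Two of these pencils intersect in $0$, so $U$ contains at most one of them, and we may assume that it contains none with $s\in\fq$.
Then for each $s\in\fq$ there is at most one $t$ with $(X-s)^2(X-t)\in U$.

Suppose that $U$ contains no split cubic.
For distinct $s,t\in\fq$ it meets the pencil $(X-s)(X-t)\langle 1,X\rangle$ nontrivially, so it contains $(X-s)^2(X-t)$ or $(X-t)^2(X-s)$.
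Hence $\binom q2\leq q$, contrary to $q\geq4$.
\end{proof}

\subsection{Reduction to a count of lines}

Let $C$ be the code whose parity check matrix has the points of $\C_3(q)$ as columns, and put $T=q^m$.
The \emph{weight} of a coset of $C\otimes\fqm$ is the least weight of its words.
Let $\alpha_i(T)$ be the number of cosets of weight $i$.
These numbers are the coefficients of the \emph{extended coset leader weight enumerator}.

The weight of a coset is the least number of columns whose span contains its syndrome.
So $\alpha_0(T)=1$ and $\alpha_i(T)=(T-1)a_i(T)$ for $1\leq i\leq4$, where $a_i(T)$ counts the points of $\proj^3(\fqm)$ in the span of $i$, but not fewer, points of $\C_3(q)$.
Let $\mu_q$ be the number of rational lines, other than real chords, that lie in a $3$-plane.

\begin{prop}\label{p-reduction}
We have $a_1(T)=q+1$, \ $a_2(T)=\binom{q+1}{2}(T-1)$ and
\begin{align*}
a_3(T)&=\tfrac12q(q+1)^2+\mu_q(T-q)+\tbinom{q+1}{3}(T-q)(T-q^2),\\
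a_4(T)&=T^3+T^2+T+1-a_1(T)-a_2(T)-a_3(T).
\end{align*}
\end{prop}

\begin{proof}
The formulas for $a_1$ and $a_4$ are clear.
The one for $a_2$ holds because two real chords can meet only in $\C_3(q)$.

Every point lies in a smallest rational subspace, and the point is in a $3$-plane if and only if that subspace is.
A given rational line is this subspace for $T-q$ points, and a given rational plane for
\[
T^2+T+1-(q^2+q+1)(1+T-q)=(T-q)(T-q^2)
\]
points.
By Lemma \ref{l-points} the sum $a_1+a_2+a_3$ is therefore
\[
q^3+q^2+q+1+\left(\mu_q+\tbinom{q+1}{2}\right)(T-q)+\tbinom{q+1}{3}(T-q)(T-q^2).
\]
Subtracting $a_1+a_2$ gives $a_3$.
\end{proof}

\section{Rational functions of degree three}

This section treats the pencils without base points that contain a given mixed cubic $g$.
We write $\bar x=x^q$ for $x\in\fqtwo$.

\subsection{Pencils versus rational functions}

Move the rational root of $g$ to $\infty$.
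Then $g=(X-\beta)(X-\bar\beta)$ with $\beta\in\fqtwo\setminus\fq$.
Put $\delta=\bar\beta-\beta$, so that $\bar\delta=-\delta$.
A pencil through $g$ without base points contains a monic polynomial $f$ of degree $3$ that is prime to $g$.
After subtracting a scalar multiple of $g$ from $f$ we have the partial fraction decomposition
\[
\varphi(X):=\frac{f(X)}{g(X)}=X+\frac{b}{X-\beta}+\frac{\bar b}{X-\bar\beta},\qquad b\in\fqtwo^*.
\]
Conversely, every $b\in\fqtwo^*$ gives a pencil through $g$ without base points.
Its cubics are $g$ and the $f-tg$ with $t\in\fq$.
The function $\varphi$ maps $\fq$ to $\fq$, and the rational roots of $f-tg$ are the $v\in\fq$ with $\varphi(v)=t$.

For $v\in\fq$ define the monic quadratic $h_v\in\fq[X]$ by $f-\varphi(v)g=(X-v)h_v$.
Then
\begin{equation}\label{e-quotient}
\frac{h_v(X)}{g(X)}=\frac{\varphi(X)-\varphi(v)}{X-v}
=1-\frac{b}{(X-\beta)(v-\beta)}-\frac{\bar b}{(X-\bar\beta)(v-\bar\beta)}.
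\end{equation}
In particular $h_v(v)/g(v)=\varphi'(v)$.
In the variable $Y=X-\beta$ we have $g=Y(Y-\delta)$ and
\[
h_v=Y^2-\left(\delta+\frac{b}{v-\beta}+\frac{\bar b}{v-\bar\beta}\right)Y+\frac{\delta b}{v-\beta}.
\]
So the discriminant of $h_v$, the square of the difference of its roots, is $D(v)$, where
\[
D(X)=\left(\delta+\frac{b}{X-\beta}+\frac{\bar b}{X-\bar\beta}\right)^2-\frac{4\delta b}{X-\beta}.
\]
This holds in characteristic $2$ as well.

\subsection{A product formula}

Let $n$ be the number of elements of $\fq$ outside $\varphi(\fq)$, and let $B(Z)$ be the monic polynomial of degree $n$ with these elements as zeros.
Then
\begin{equation}\label{e-values}
B(Z)\prod_{u\in\fq}(Z-\varphi(u))=A(Z)(Z^q-Z)
\end{equation}
for a monic polynomial $A$ of degree $n$, since the left side vanishes on $\fq$.
Define
\[
F(X)=D(X)\,B(\varphi(X))-\delta^2\varphi'(X)\,A(\varphi(X)).
\]
Both $g^2D$ and $g^2\varphi'$ are polynomials of degree $4$, and both $g^nA(\varphi)$ and $g^nB(\varphi)$ are polynomials of degree $3n$.
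Hence $g^{n+2}F$ is a polynomial of degree at most $3n+4$.

\begin{lemma}\label{l-product}
Let $v\in\fq$.
Then $F(v)\neq0$ if and only if $h_v$ has two distinct roots in $\fq$.
\end{lemma}

\begin{proof}
For a monic quadratic $h\in\fq[X]$ with roots $\gamma_1,\gamma_2$ put
\[
N(h)=\prod_{u\in\fq}h(u)=(\gamma_1^q-\gamma_1)(\gamma_2^q-\gamma_2).
\]
This is $-(\gamma_1-\gamma_2)^2$ if $h$ is irreducible, and $0$ otherwise.
In particular $N(g)=-\delta^2$.

Differentiate \eqref{e-values} and substitute $Z=\varphi(v)$.
By \eqref{e-quotient} and Wilson's theorem $\prod_{u\neq v}(v-u)=-1$ we get
\[
A(\varphi(v))=-B(\varphi(v))\prod_{u\neq v}(\varphi(v)-\varphi(u))
=B(\varphi(v))\prod_{u\neq v}\frac{h_v(u)}{g(u)}.
\]
The factor missing from the last product is $h_v(v)/g(v)=\varphi'(v)$.
So $\varphi'(v)A(\varphi(v))=B(\varphi(v))N(h_v)/N(g)$, and therefore
\[
F(v)=B(\varphi(v))\bigl(D(v)+N(h_v)\bigr).
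\]
The first factor is nonzero by the definition of $B$.
If $h_v$ is irreducible, then the second factor is zero.
Otherwise it equals $D(v)$, which is nonzero exactly when the roots of $h_v$ are distinct.
\end{proof}

\subsection{Pencils without a split cubic}

\begin{prop}\label{p-unique}
Let $q\geq23$.
If the pencil $\langle f,g\rangle$ contains no split cubic, then $b=-\delta^2$.
\end{prop}

\begin{proof}
On $\fq$ the function $\varphi$ misses $n$ values and takes no value three times.
So it takes exactly $n$ values twice.
For such a value $t$ we have $f-tg=(X-v)^2(X-w)$ with $v\neq w$ in $\fq$.
Let $S$ be the set of these $n$ double roots $v$.
They are zeros of the monic quartic $g^2\varphi'$, so $n\leq4$.

No cubic $(X-v)h_v$ is split, so $h_v$ has two distinct roots in $\fq$ if and only if $v\in S$.
By Lemma \ref{l-product} the zeros of $F$ in $\fq$ are exactly the $q-n$ elements outside $S$.
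Now
\[
q-n\geq19>16\geq 3n+4,
\]
so the polynomial $g^{n+2}F$ is zero.
Hence $S$ is empty, $n=0$ and $A=B=1$.
The identity $F=0$ now reads $D=\delta^2\varphi'$.
Multiplying by $(X-\beta)^2$ and substituting $X=\beta$ gives $b^2=-\delta^2b$, and $b\neq0$.
\end{proof}

\begin{prop}\label{p-exist}
If $b=-\delta^2$, then $q+\eps$ cubics of the pencil $\langle f,g\rangle$ are mixed, and the others have a triple root.
In particular none is split.
\end{prop}

\begin{proof}
For $u,v\in\fq$ put $\lambda=(u-\beta)(v-\bar\beta)+\delta^2$.
By \eqref{e-quotient} we have
\[
g(v)h_v(u)=g(u)g(v)+\delta^2\bigl[(u-\bar\beta)(v-\bar\beta)+(u-\beta)(v-\beta)\bigr]=\lambda\bar\lambda,
\]
since the square bracket equals $(u-\beta)(v-\bar\beta)+(u-\bar\beta)(v-\beta)+\delta^2$.
Also $\lambda-\bar\lambda=(v-u)\delta$.
So $h_v(u)=0$ if and only if $u=v$ and $g(v)+\delta^2=0$.
Hence $\varphi$ permutes $\fq$, and the $q+1$ cubics of the pencil are $g$ and the $(X-v)h_v$ with $v\in\fq$.
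The latter is $(X-v)^3$ if $g(v)+\delta^2=0$, and is mixed otherwise.

The zeros of $g+\delta^2$ are the elements $v=\beta-\delta\omega$ with $\omega^2+\omega+1=0$.
For these $\bar v-v=\delta(1+\omega+\omega^q)=\delta(\omega^q-\omega^2)$.
So two of them are rational if $\eps=-1$, and none if $\eps=1$.
If $\eps=0$, then $\omega=1$ and the only zero is rational.
In each case $1-\eps$ cubics have a triple root.
\end{proof}

\begin{rem}
The polynomial $g(v)h_v(u)$ is the double point polynomial of \cite{bps}.
Hou \cite[\S3]{hou} showed, in a different normalization, that $\varphi$ is a permutation if and only if $b=-\delta^2$.
He uses power sums, separately for even and odd $q$, and for odd $q$ he also has the factorization $\lambda\bar\lambda$.
Proposition \ref{p-unique} reaches the same value of $b$ without assuming that $\varphi$ is a permutation.
\end{rem}

\section{Lines in $\proj^3$}

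\subsection{The lines in no $3$-plane}

\begin{lemma}\label{l-insep}
Let a pencil be spanned by coprime polynomials $f$ and $g$.
Suppose that five elements of $\fq$ occur as multiple roots of its cubics.
Then $p\leq3$ and the pencil is $\langle1,X^p\rangle$.
\end{lemma}

\begin{proof}
The polynomial $f'g-fg'$ has degree at most $4$ and vanishes at these five elements, so it is zero.
Then $f$ divides $f'$ and $g$ divides $g'$.
Hence $f'=g'=0$, so $f$ and $g$ are polynomials in $X^p$.
They are independent and have degree at most $3$, which gives the claim.
\end{proof}

A pencil has at most two base points.
Those with two are the pencils $k\langle1,X\rangle$ with $k\in\fq[X]$ nonzero of degree at most $2$.
The corresponding $q^2+q+1$ lines are called \emph{chords}.
A chord lies in a $3$-plane if and only if its base points are rational and distinct, that is, if and only if it is a real chord.
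So no chord contributes to $\mu_q$.

\begin{prop}\label{p-lines}
Let $q\geq23$.
Apart from chords, the rational lines that lie in no $3$-plane are the following.
\begin{itemize}
\item[$(1)$] With one base point: $q+1$ lines if $p=2$, and none otherwise.
\item[$(2)$] With no base point and no mixed cubic: one line if $p=3$, and none otherwise.
\item[$(3)$] With no base point and with a mixed cubic: $\dfrac{q^3-q}{2(q+\eps)}$ lines.
\end{itemize}
\end{prop}

\begin{proof}
We count the pencils without a split cubic.

$(1)$ The base point is rational, and we move it to $\infty$.
Then the pencil is spanned by coprime $f,g$ with $\deg g<\deg f=2$.
There are at least $q-1$ elements $v\in\fq$ with $g(v)\neq0$.
Each is a root of a polynomial of degree $2$ in the pencil, and it is a double root, since that cubic is not split.
By Lemma \ref{l-insep} we have $p=2$ and the pencil is $\langle1,X^2\rangle$.
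Conversely, for $p=2$ every cubic in this pencil has a multiple root.
So there is one line for each of the $q+1$ possible base points.

$(2)$ Every element of $\fq$ is a root of a cubic in the pencil.
That cubic is neither split nor mixed, so it has a rational multiple root and at most two distinct roots.
Hence there are at least $q/2>6$ such cubics, and no two share a root.
So Lemma \ref{l-insep} applies.
As $\infty$ is not a base point, we have $p=3$ and the pencil is $\langle1,X^3\rangle$.
Conversely, for $p=3$ every cubic in this pencil has a triple root.

$(3)$ There are $(q+1)\cdot\frac12(q^2-q)=\frac12(q^3-q)$ mixed cubics.
By Propositions \ref{p-unique} and \ref{p-exist}, each lies in exactly one pencil that has no base point and no split cubic, and that pencil contains exactly $q+\eps$ mixed cubics.
\end{proof}

\begin{rem}
In the notation of \cite{bps}, the lines in $(1)$ and $(2)$ form the classes $\co_4^-(2)$ and $\co_7(3)$.
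Those in $(3)$ form $\co_1'$, $\co_{8.1}^-(3)$ or $\co_3'$, for $\eps=-1$, $0$ or $1$ respectively.
\end{rem}

\subsection{The value of $\mu_q$}

\begin{thm}[Blokhuis, Pellikaan and Sz\H{o}nyi]\label{t-main}
Let $q\geq23$.
The extended coset leader weight enumerator of $C$ is given by Proposition \ref{p-reduction} with
\[
\mu_q=q^4+q^3+\tfrac12q^2+
\left\{\begin{array}{ll}
\frac12q      & \text{if } q\equiv1 \pmod 6,\\[3pt]
-\frac32q-1   & \text{if } q\equiv2 \pmod 6,\\[3pt]
-\frac12      & \text{if } q\equiv3 \pmod 6,\\[3pt]
-\frac12q-1   & \text{if } q\equiv4 \pmod 6,\\[3pt]
-\frac12q     & \text{if } q\equiv5 \pmod 6.
\end{array}\right.
\]
\end{thm}

\begin{proof}
There are $(q^2+1)(q^2+q+1)$ rational lines.
Removing the $q^2+q+1$ chords and the lines of Proposition \ref{p-lines} leaves
\[
\mu_q=q^4+q^3+q^2-\frac{q^3-q}{2(q+\eps)}-
\left\{\begin{array}{ll}
q+1 & \text{if } p=2,\\
1   & \text{if } p=3,\\
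0   & \text{if } p>3.
\end{array}\right.
\]
The fraction is $\frac12(q^2+q)$, $\frac12(q^2-1)$ or $\frac12(q^2-q)$, for $\eps=-1$, $0$ or $1$ respectively.
\end{proof}

\begin{rem}
The theorem also holds for $q=16$.
In characteristic $2$ the quartic $g^2\varphi'$ is a square, so $n\leq2$ in Proposition \ref{p-unique}, and $q-n>3n+4$ still holds.
The other steps need no change.

The theorem fails for $q=19$.
The values of $x^2+2/x$ at $x=1,\dots,18$ are
\[
3,\ 5,\ 16,\ 7,\ 14,\ 11,\ 14,\ 12,\ 1,\ 9,\ 2,\ 8,\ 4,\ 17,\ 6,\ 2,\ 3,\ 18.
\]
None occurs three times, so the pencil $\langle X^3+2,X\rangle$, which has no base point, contains no split cubic.
Its cubic $X$ has roots $0,\infty,\infty$, so it is not among the pencils given by Proposition \ref{p-exist}.
Those already number at least $(q^3-q)/(2(q+\eps))$, so $\mu_{19}$ is smaller than the formula predicts.
\end{rem}

\section{Conclusion}

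The theorem of \cite{bps} has been proved for all $q\geq23$ from Wilson's theorem, the bound on the number of zeros of a polynomial, and double counting.
Lemma \ref{l-product} replaces the study of the double point scheme and the Hasse-Weil bound.
Counting mixed cubics replaces the classification of the orbits of lines and their separate treatment.
The method decides whether a line lies in a $3$-plane.
It does not give the exact number of such planes, for which we refer to \cite{cp,dmp,kp3,kp}.

\end{document}
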